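\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Sem}[1]{[\![#1]\!]}

\title{A Short Termination Proof for Solving\\
Quantified Inequality Constraints\\over the Real Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ratschan's branch-and-prune solver handles first-order formulas built from real
  inequalities and bounded quantifiers, and it terminates on every stable input. We give a
  short proof of this theorem. It rests on one observation: if all bounds of a constraint
  are short and pruning fails to refute it, then the constraint is almost true on its
  \emph{whole} box. With this conclusion the two quantifiers become a single case, and
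  compactness is needed only for atomic constraints.
\end{abstract}

\section{Introduction}

First-order constraints over the reals become undecidable once functions such as $\sin$ are
admitted. Ratschan~\cite[Theorem~6]{R06} showed that a branch-and-prune solver nevertheless
succeeds on all bounded inequality constraints that are stable, that is, insensitive to
small perturbations. The theorem allows any nesting of quantifiers and connectives, any
converging method for pruning atomic constraints, and any fair branching strategy.

In this paper we prove the theorem in the same generality by a simpler argument. The
original proof follows each sub-constraint of the input through an infinite sequence of
branchings. We look at a single call of the pruning algorithm, made when all bounds have
become short. An atom that survives on a small box is almost true everywhere on that box,
and for a property that holds everywhere it makes no difference whether a variable is
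quantified universally or existentially. So a constraint that survives is almost true, too.
Neither branching nor pruning makes a constraint more true, and therefore a stably false
input cannot survive forever.

The solver is that of~\cite{R06}, and the degree of truth, which makes ``almost true''
precise, comes from~\cite{R02}. We know of no later proof for this solver in full
generality. Related results cover the following cases:

\begin{itemize}
\item Branch-and-prune for existential sentences (Gao, Avigad and Clarke~\cite{GAC12a}),
  and for $\exists\forall$-sentences with a counterexample-guided pruning operator (Kong,
  Solar-Lezama and Gao~\cite{KSG18}). These are closest to our argument. The principle
  that a small unrefuted box satisfies a weakened constraint is taken from there.
\item A grid-based procedure for a fragment with equations but restricted quantifier
  alternation (Franek, Ratschan and Zgliczynski~\cite{FRZ16}). Its termination is also
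  expressed by a uniform bound on box widths.
\item Arbitrary alternation, decided by other means: by approximating the degree of truth
  using computable analysis~\cite{GAC12b}, or by proof search~\cite{AP26}.
\end{itemize}

Splitting of quantifier bounds also occurs in the work of Bauer and Taylor on Dedekind
reals~\cite{B08}, and in a recent paving method~\cite{GHP26}.

Section~\ref{sec:prelim} fixes notation; Section~\ref{sec:prune} recalls the pruning
algorithm and proves it correct; Section~\ref{sec:solver} proves the theorem;
Section~\ref{sec:impl} carries it over to the optimized solver of~\cite{R06};
Section~\ref{sec:relation} compares the proof with earlier ones; and
Section~\ref{sec:concl} sums up. No lemma of~\cite{R06} is used.

\section{Preliminaries}
\label{sec:prelim}

Terms denote total real functions, and their symbols include subtraction and the rational
constants. An \emph{atom} compares two terms by $<$, $\leq$, $>$ or $\geq$.
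\emph{Constraints} are built from atoms by $\wedge$, $\vee$, $\exists x\in I$ and $\forall
x\in I$, where $I$ is a compact, possibly empty, interval. We write $\Sem{\psi}$ for the
solution set of $\psi$, and $\neg\psi$ for its \emph{opposite}, obtained by exchanging
$\wedge$ with $\vee$, $\exists$ with $\forall$, $<$ with $\geq$, and $>$ with $\leq$.

A \emph{box} is a product of compact intervals, its \emph{sides}. In a \emph{bounded
constraint} $(\psi,B)$ the box $B$ has one side for each variable in scope; a quantifier
over $I$ brings a new variable into scope and extends $B$ to $B\times I$. For a closed
input the box is the one-point space $\RR^0$. The \emph{bounds} of $(\psi,B)$ are the sides
of $B$ and the intervals attached to the quantifiers of $\psi$. By $\Vol$ we denote outer
Lebesgue measure.

The \emph{degree of truth} $\psi^\circ$ is a function of the variables in scope. It is
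$f-g$ for the atoms $f>g$ and $f\geq g$, and $g-f$ for the atoms $f<g$ and $f\leq g$. The
symbols $\wedge$, $\vee$, $\forall$, $\exists$ are evaluated as $\min$, $\max$, $\inf$,
$\sup$, where $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. Thus
$(\neg\psi)^\circ=-\psi^\circ$.

\section{Pruning Algorithm}
\label{sec:prune}

The algorithm is parametrized by an operator $A$ that maps an atom $\alpha$ and a box $B$
to a box.\footnote{Narrowing operators in~\cite{R06} also return a constraint, so that they
can shrink quantifier bounds. Atoms have no such bounds, and we leave them unchanged. Some
such convention is necessary, since rewriting $t>0$ to the equivalent $\max(t,0)>0$ can
destroy stability.} Of the properties of a converging outer narrowing operator~\cite{R06}
we assume the following three:

\begin{description}
\item[(A1)] $B\cap\Sem{\alpha}\subseteq A(\alpha,B)\subseteq B$.
\item[(A2)] If $C\subseteq B$, then $A(\alpha,C)\subseteq A(\alpha,B)$.
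\item[(A3)] If boxes $B_1\supseteq B_2\supseteq\cdots$ have intersection $\{d\}$ and
  $\alpha^\circ(d)<0$, then $A(\alpha,B_k)=\emptyset$ for all large $k$.
\end{description}

\begin{definition}[Pruning~\cite{R06}]
\label{def:prune}
The bounded constraint $P(\psi,B)$ is computed as follows.
\begin{itemize}
\item For an atom $\alpha$, return $(\alpha,A(\alpha,B))$.
\item For $\psi_1\wedge\psi_2$, repeat the round
  \[ (\psi_1,B)\leftarrow P(\psi_1,B);\qquad (\psi_2,B)\leftarrow P(\psi_2,B) \]
  until it changes nothing, and return $(\psi_1\wedge\psi_2,B)$.
\item For $\psi_1\vee\psi_2$, let $(\psi_i',B_i)=P(\psi_i,B)$. Return $\psi_1'\vee\psi_2'$
  and the smallest box containing $B_1\cup B_2$.
\item For $\exists x\in I\;\chi$, let $(\chi',D)=P(\chi,B\times I)$. Write $D=B'\times I'$,
  with both factors empty if $D$ is empty, and return $(\exists x\in I'\;\chi',\,B')$.
\item For $\forall x\in I\;\chi$, let $(\chi',D)=P(\chi,B\times I)$. Return
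  $(\forall x\in I\;\chi',\,\{d\in B\mid \{d\}\times I\subseteq D\})$.
\end{itemize}
We say that $\psi$ \emph{survives on $B$} iff the returned box is non-empty.
\end{definition}

Every round of the loop but the last shrinks one of finitely many intervals. So the loop
stops if the intervals available during a call admit no infinite strictly decreasing chain.
This follows from the assumption in~\cite{R06} that $A$ is finitely contracting, which
forbids infinite sequences with $B_{k+1}\subsetneq A(\alpha,B_k)$: take for $\alpha$ the atom
$0\geq 0$. One may also drop that assumption and leave the loop after any positive number of
rounds. Our proofs cover both options, since they never use that a fixpoint is reached.

\begin{lemma}
\label{lem:correct}
Let $(\psi',B')=P(\psi,B)$. Then
\begin{enumerate}
\item[(a)] $B'\subseteq B$, $\psi'$ implies $\psi$, and $(\psi')^\circ\leq\psi^\circ$;
\item[(b)] every $d\in B$ that satisfies $\psi$ lies in $B'$ and satisfies $\psi'$.
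\end{enumerate}
\end{lemma}

\begin{proof}
The rules only shrink the box and existential bounds, which gives (a). For (b) we use
induction on the size of $\psi$. For atoms it is (A1). For a conjunction, each call in the
loop keeps $d$ in the box and keeps both conjuncts true at $d$. For a disjunction, apply the
induction hypothesis to a disjunct true at $d$. For a quantifier, apply it to $\chi$ at
$(d,r)$, where $r\in I$ is a witness in the case of $\exists$ and arbitrary in the case of
$\forall$. It shows that $(d,r)$ lies in $D$ and satisfies $\chi'$, as required.
\end{proof}

\section{Solver}
\label{sec:solver}

\emph{Branching} splits finitely many bounds $I$ into intervals with $I_1\cup I_2=I$.
Splitting a side of the box yields two bounded constraints. Splitting a quantifier bound
turns $\forall x\in I\;\chi$ into $(\forall x\in I_1\;\chi)\wedge(\forall x\in I_2\;\chi)$,
and dually for $\exists$. Neither truth nor degree of truth changes at any point.

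A \emph{run} on $(\phi,B_0)$ maintains a list of bounded constraints, initially just
$(\phi,B_0)$. A step takes an entry $(\psi,B)$ off the list, computes
$(\psi',B')=P(\psi,B)$, and \emph{rejects} the points of $B\setminus B'$. If
$B'\neq\emptyset$, it branches $(\psi',B')$ and adds the results to the list as the
\emph{successors} of the entry. The run is \emph{fair} iff every entry is eventually taken
and, along every infinite chain of successors, the length of the longest bound tends to zero.
For example, one can use a queue and bisect all bounds in every step.

The \emph{parallel solver} interleaves a run on $(\phi,B_0)$ and a run on $(\neg\phi,B_0)$.
It collects the points rejected by the first run in $N$, and those rejected by the second in
$Y$. For closed $\phi$ it answers ``true'' or ``false'' when the single point of $B_0$
enters $Y$ or $N$, respectively. For open $\phi$ it stops as soon as the volume condition of
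the following specification holds:

\begin{description}
\item[Given:] a bounded constraint $(\phi,B_0)$ and $\varepsilon>0$.
\item[Find:] finite unions $Y$, $N$ of boxes (which may lack some faces) such that $\phi$
  is true on $Y$, false on $N$, and $\Vol(B_0\setminus(Y\cup N))\leq\varepsilon$.
\end{description}

\begin{definition}
Let $Z=\{d\in B_0\mid\phi^\circ(d)=0\}$. A closed input is \emph{stable} iff $Z=\emptyset$,
and an open input is \emph{stable} iff $\Vol(Z)=0$.
\end{definition}

For closed inputs this is the criterion used in~\cite{R06}. For open inputs stability is
not spelled out there; we will see below that no weaker condition would do.

Now fix $M$ such that all bounds of the input lie in $[-M,M]$, and fix a rational $\eta>0$.
We use Lebesgue's number lemma: for every open cover of a compact metric space there is a
$\delta>0$ such that each subset of diameter less than $\delta$ lies in one member of the
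cover.

\begin{lemma}
\label{lem:atom}
For every atom $\alpha$ with $m$ variables in scope there is a $\delta>0$ such that for all
boxes $B\subseteq[-M,M]^m$ with sides shorter than $\delta$,
\[ A(\alpha,B)\neq\emptyset \quad\text{implies}\quad \alpha^\circ\geq-\eta
   \text{ on all of } B. \]
\end{lemma}

\begin{proof}
Let $\beta$ be the atom $\alpha^\circ\leq-\eta$. At every point, $\alpha$ or $\beta$ has
negative degree of truth. So by (A3) every point is the center of a cube $K$ of positive
size with $A(\alpha,K)=\emptyset$ or $A(\beta,K)=\emptyset$. The interiors of these cubes
cover $[-M,M]^m$; let $\delta$ be a Lebesgue number in the maximum norm. Then $B$ lies in
one such $K$. If $A(\alpha,B)\neq\emptyset$, then (A2) excludes $A(\alpha,K)=\emptyset$.
Hence $A(\beta,K)=\emptyset$, and by (A1) no point of $B$ satisfies $\beta$.
\end{proof}

Take the least such $\delta$ over the finitely many atoms of $\phi$. Call a bounded
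constraint \emph{fine} iff its atoms are copies of atoms of $\phi$, with the same variables
in scope, and its bounds are subintervals of $[-M,M]$ shorter than $\delta$. The key point
is that Lemma~\ref{lem:atom} extends to all fine constraints with the same $\delta$ and
$\eta$.

\begin{lemma}
\label{lem:key}
If $(\psi,B)$ is fine and $\psi$ survives on some box $C\subseteq B$, then
$\psi^\circ\geq-\eta$ on all of $B$.
\end{lemma}

\begin{proof}
We use induction on $\psi$.
\begin{itemize}
\item An atom that survives on $C$ survives on $B$ by (A2), so Lemma~\ref{lem:atom} applies.
\item If a conjunction survives, then both conjuncts survived on sub-boxes of $B$ in the
  first round. If a disjunction survives, then one disjunct survived on $C$. So the
  induction hypothesis bounds the minimum, respectively the maximum, of the two degrees.
\item Let $\psi$ be $Qx\in I\;\chi$ with $Q\in\{\exists,\forall\}$. A universal quantifier
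  over $I=\emptyset$ has degree $+\infty$. In all other cases $\chi$ survived on $C\times
  I$. Hence $I\neq\emptyset$, and $\chi^\circ\geq-\eta$ on all of $B\times I$ by the
  induction hypothesis. This bound passes to both the infimum and the supremum over
  $I$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
\label{lem:run}
A run on $(\phi,B_0)$ rejects only points at which $\phi$ is false. A fair run eventually
rejects every $d\in B_0$ with $\phi^\circ(d)<0$.
\end{lemma}

\begin{proof}
For every entry $(\psi,B)$, the constraints $\psi$ and $\phi$ have the same solutions in
$B$, and $\psi^\circ\leq\phi^\circ$ on $B$. Indeed, branching preserves this, and so does
pruning by Lemma~\ref{lem:correct}. The first claim now follows from
Lemma~\ref{lem:correct}(b).

For the second claim choose $\eta$ with $\phi^\circ(d)<-\eta$. If $d$ is never rejected,
there is an infinite chain of successors that survive and whose boxes contain $d$. By
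fairness one of them, say $(\psi,B)$, is fine. Lemma~\ref{lem:key} gives the contradiction
\[ -\eta\leq\psi^\circ(d)\leq\phi^\circ(d)<-\eta. \qedhere \]
\end{proof}

From this we obtain Theorem~6 of~\cite{R06}:

\begin{theorem}
\label{thm:main}
Let $A$ satisfy (A1)--(A3), and let both runs be fair. On a stable closed input the
parallel solver stops with the correct truth value. On a stable open input, and more
generally whenever $\Vol(Z)<\varepsilon$, it stops and meets the specification.
\end{theorem}

\begin{proof}
Let $R_k$ be the set $B_0\setminus(Y\cup N)$ after $k$ steps, ignoring the stopping rule. By
Lemma~\ref{lem:run}, applied to $\phi$ and to $\neg\phi$, the sets $Y$ and $N$ are always
correct, and $\bigcap_k R_k\subseteq Z$. For a stable closed input, the single point of
$B_0$ therefore enters $Y$ or $N$. For an open input the $R_k$ are decreasing, bounded and
measurable, so $\Vol(R_k)\to\Vol(\bigcap_k R_k)\leq\Vol(Z)<\varepsilon$.
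\end{proof}

Note that for $\varepsilon<\Vol(Z)$ the solver can run forever. Let all terms be continuous,
and let $A(\alpha,B)$ be empty if $\alpha^\circ<0$ throughout $B$, and $B$ otherwise. This
operator satisfies (A1)--(A3), and (A1) remains valid if every atom $\alpha$ is read as
$\alpha^\circ\geq 0$. Since extrema over non-empty bounds are attained, both $\phi$ and
$\neg\phi$ hold on $Z$ in this reading. By the first claim of Lemma~\ref{lem:run}, neither
run rejects a point of $Z$.

\section{Efficient Implementation}
\label{sec:impl}

Section~7 of~\cite{R06} refines the solver. Connectives with more than two arguments,
blocks of quantifiers, and the deletion of disjuncts that do not survive leave our arguments
intact. In particular, deletion only strengthens a constraint and lowers its degree, and it
never removes the disjunct used in the proof of Lemma~\ref{lem:correct}(b).

The \emph{combined solver} needs one more remark. It keeps a single list. Before branching
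an entry, it applies finitely many \emph{direct} prunings $(\psi',B')=P(\psi,B)$, which add
$B\setminus B'$ to $N$, and \emph{dual} prunings $(\neg\psi',B')=P(\neg\psi,B)$, which add
$B\setminus B'$ to $Y$. Each kind is tried at least once, unless the box becomes
empty.\footnote{The printed Algorithm~2 of~\cite{R06} skips direct pruning when dual pruning
changes nothing. We take it that both are meant to be tried, since otherwise $x^2+1\leq 0$
would never be refuted.} Dual pruning shrinks universal bounds and can raise the degree of
truth. Applied to $\neg\psi$, the next lemma shows that it does not raise a negative one.

\begin{lemma}
\label{lem:margin}
If $(\psi',B')=P(\psi,B)$, $d\in B$ and $\psi^\circ(d)>0$, then
$(\psi')^\circ(d)=\psi^\circ(d)$.
\end{lemma}

\begin{proof}
Let $0<t<\psi^\circ(d)$, and read every atom $\alpha$ as $\alpha^\circ\geq t$. By induction,
a constraint of degree greater than $t$ is true in this reading, and a true one has degree
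at least $t$. The reading only removes solutions of atoms, so (A1) holds for it, and hence
so does Lemma~\ref{lem:correct}(b). Thus $(\psi')^\circ(d)\geq t$. Let $t$ tend to
$\psi^\circ(d)$ and use Lemma~\ref{lem:correct}(a).
\end{proof}

\begin{theorem}
Theorem~\ref{thm:main} also holds for the combined solver with a fair run.
\end{theorem}

\begin{proof}
Correctness follows as before, using Lemma~\ref{lem:correct} for both $\psi$ and
$\neg\psi$. Let $\phi^\circ(d)<0$. By Lemma~\ref{lem:margin}, dual pruning also preserves
the inequality $\psi^\circ(d)\leq\phi^\circ(d)$, and it keeps fine entries fine. So $d$
eventually enters $N$, as in Lemma~\ref{lem:run}. Symmetrically, every point of positive
degree enters $Y$, and the proof of Theorem~\ref{thm:main} applies.
\end{proof}

\section{Relation to Earlier Proofs}
\label{sec:relation}

The induction in~\cite[Lemma~2]{R06} ranges over infinite sequences of constraints. It has
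to identify, in every member of a sequence, the descendants of each sub-constraint of the
input. A universal quantifier is handled by following the branches that contain a
counterexample. An existential quantifier is handled by following all chains of branches.
Each chain yields its own index of refutation, and passing to a common index takes a
compactness argument that is left implicit. Moreover, these sequences are produced by
branching alone, so the effect of pruning on quantifier bounds, and the volume estimate for
open inputs, remain to be added.

Lemma~\ref{lem:key} needs no sequences, descendants or indices, because it does not ask how
$\psi$ arose from the input. The only link to the input is the inequality
$\psi^\circ\leq\phi^\circ$. Nor do we need that $P$ is monotone, idempotent or uniquely
determined, or that the degree of truth of a compound constraint is continuous.

In~\cite{GAC12a} the uniform box width comes from moduli of continuity. In~\cite{KSG18} a
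linear version of Lemma~\ref{lem:atom} is assumed, and is lifted through one block of
universal quantifiers with the help of two auxiliary tolerances. Here the estimate is derived
from the pointwise condition (A3), and one tolerance serves for all alternations. The
argument of~\cite{GAC12b} relies on the computability of minima and maxima. It shows that
some algorithm decides stable sentences, but does not address a given pruning operator or
branching strategy.

\section{Conclusion}
\label{sec:concl}

We have reduced termination of the branch-and-prune solver to one Lebesgue number per atom
and one induction over a single call of the pruning algorithm. The proof also shows that the
length of bounds that suffices for refutation is determined by the atoms, their domains and
the margin $\eta$, regardless of how the atoms are combined and quantified.

\end{document}
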